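\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{{\sc Remark}}
\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\vep}{\varepsilon}
\newcommand{\Sb}{\overline\Sigma}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
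\DeclareMathOperator{\Idem}{Idem}

\begin{document}
\title{A separable Banach space with exactly $\aleph_1$ complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper deals with a question that remains from the work of Ferenczi \cite{F} and Cuellar Carrera \cite{Cu} on the number of ways of making a real Banach space complex. A \emph{complex structure} on a real space $X$ is an operator $J$ with $J^2=-\Id$. It turns $X$ into a complex space $X^J$. Two complex structures are \emph{equivalent}, and are counted as one, if the resulting complex spaces are isomorphic, that is, if they are conjugate in $\LL(X)$. Dieudonn\'e \cite{D} observed that the James space has no complex structure. Hilbert space has exactly one, and the first spaces with more than one are due to Bourgain \cite{Bo} (see also \cite{Ka}). Anisca \cite{A} found subspaces of $L_p$ with continuum many. Ferenczi constructed, for each finite $n\ge2$, a separable space with exactly $n$. Cuellar Carrera constructed a separable space with exactly $\aleph_0$ and a nonseparable one with exactly $\aleph_1$, and asked whether $\aleph_1$ can occur for a separable space (\cite[Question 2]{Cu}). No other cardinal is in doubt. Indeed, the complex structures on a separable space form a standard Borel space on which equivalence is an analytic relation (see \cite{AFM}), so by a theorem of Burgess \cite{Bu} their number is at most $\aleph_1$ or equal to $2^{\aleph_0}$. Under the Continuum Hypothesis Anisca's spaces answer the question. We answer it in ZFC, with a space for which the alternative ``countably many or perfectly many'', familiar from Vaught's conjecture, fails.

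The usual way to count complex structures is to compute $\LL(X)$ modulo a small ideal and to count idempotents in the complexified quotient. Many algebras are now known to occur as such quotients; see \cite{T}, \cite{KL}, \cite{MPZ}, and the recent work of Liu and Shen \cite{LiS} on algebras built from inverse limits of finite dimensional ones. Here a different kind of algebra is needed. A separable Banach algebra has only countably many classes of idempotents. In a bounded inverse limit of finite dimensional algebras the equivalence of idempotents is $\sigma$-compact, so Silver's theorem \cite{Si} gives countably many or perfectly many classes. We need an equivalence which is not Borel, and we must keep track of every idempotent.

We start from an arbitrary analytic equivalence relation $E$ on the Cantor set and from the algebra $\ell_1(E)$ of summable matrices supported by $E$. Its idempotents are easy to classify, but its definition involves an existential quantifier. We therefore let a matrix carry witnesses for the fact that its entries lie in $E$. That the witnesses are correct is expressed by one linear equation, the vanishing of a derivation on the measure algebra of a Polish semigroup. Since the witnesses lie in an ideal of square zero, they create no new classes of idempotents. The resulting algebra is the commutant of a countable family of operators on $\ell_1$. To transfer it to a Banach space we take a $c_0$-sum of copies of the Argyros--Haydon space \cite{AH} and tie the copies together by linear equations. The idea of prescribing endomorphisms by linking copies of a rigid object is classical in module theory (see \cite{Co}). The small ideal that appears is that of the operators factoring through $c_0$, and it affects the count only by a countable factor.

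We now describe the results section by section. The first section introduces a subspace $Y$ of the Argyros--Haydon space $H$ such that $H/Y\cong c_0$ and every operator from $Y$ into $H$ is a compact perturbation of a multiple of the inclusion. In the second we attach a space $\X_\V$ to a countable family $\V$ of operators on $\ell_1$. These operators are assumed to be \emph{local}, which means that each of them leaves invariant all but finitely many members of a fixed exhausting chain of finite dimensional coordinate subspaces. The third section computes the operators on $\X_\V$.

\begin{thm*}
Suppose that every member of the commutant $\V'$ is the strong limit of a sequence of local members of $\V'$. Then $\X_\V^*\cong\ell_1$, and the quotient of $\LL(\X_\V)$ by the ideal of operators factoring through $c_0$ is anti-isomorphic to $\V'$.
\end{thm*}

The fourth section builds the algebra and the space $\X_E$ associated with $E$. The counting is done in the fifth.

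\begin{thm*}
Let $E$ be an analytic equivalence relation on $2^\omega$ with an infinite number $\kappa$ of classes. There is a separable real Banach space $\X_E$, with dual isomorphic to $\ell_1$, which has exactly $\kappa$ complex structures and, up to isomorphism, exactly $\kappa$ complemented subspaces. If $E$ has no perfect set of pairwise inequivalent points, then $\X_E$ has no Borel family $(J_t)_{t\in2^\omega}$ of pairwise inequivalent complex structures.
\end{thm*}

\begin{cor*}
There is a separable real Banach space with exactly $\aleph_1$ complex structures and exactly $\aleph_1$ isomorphism types of complemented subspaces. The possible numbers of complex structures of a separable real Banach space are precisely
\[
0,\ 1,\ 2,\ \dots,\ \aleph_0,\ \aleph_1,\ 2^{\aleph_0}.
\]
\end{cor*}

The last section contains the proof of the property of $Y$ stated in the first. It is the only place where the estimates of \cite{AH} are used.

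\section{The Argyros--Haydon space and a subspace with quotient $c_0$}

This section fixes the building block of the construction. Spaces are real unless we say otherwise, and operators are bounded and linear. We use three classical facts, valid for both scalar fields (see \cite[Chapter 2]{LT}). Every operator from a subspace of $c_0$ into a space not containing $c_0$ is compact. Every copy of $c_0$ in a separable space is complemented. Every infinite dimensional complemented subspace of $c_0$ is isomorphic to $c_0$.

Let $H$ be the space $\mathfrak X_K$ of \cite{AH}; a summary of its definition is given in \cite[Section 2]{KL}. It depends on two fast increasing sequences $(m_j)$ and $(n_j)$, with $n_j\ge m_j^2$, and it is a subspace of $\ell_\infty(\Gamma)$, where $\Gamma$ is the union of disjoint finite sets $\Delta_n$, $n\ge1$. We put $\Gamma_n=\Delta_1\cup\dots\cup\Delta_n$. An element $\gamma\in\Delta_n$ has \emph{rank} $n$, a \emph{weight} of the form $m_j^{-1}$, and an associated functional $c_\gamma^*\in\ell_1(\Gamma_{n-1})$ with rational coefficients. The space $H$ is spanned by the vectors $d_\gamma$ biorthogonal to the functionals $d_\gamma^*=e_\gamma^*-c_\gamma^*$. It has the following properties.
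\begin{enumerate}
\item[(H1)] Ordered by rank, $(d_\gamma)_{\gamma\in\Gamma}$ is a shrinking basis of $H$. Its members are rational valued, $1\le\|d_\gamma\|\le2$ and $\|d_\gamma^*\|\le3$. The space $H$ is hereditarily indecomposable, so it does not contain $c_0$.
\item[(H2)] Every $u\in\ell_\infty(\Gamma_q)$ has a unique extension $\iota_qu$ in the span of $(d_\gamma)_{\gamma\in\Gamma_q}$, and $\|\iota_q\|\le2$. The basis projection onto this span is $P_qx=\iota_q(x|\Gamma_q)$.
\end{enumerate}
We set $P_0=0$. For each $n\ge2$ the set $\Delta_n$ contains the element $(n,m_2^{-1},0)$, whose functional $c^*_\gamma$ is zero.

\begin{defn}
For $n\ge1$ let $\alpha_n=(2n,m_2^{-1},0)$ and $\beta_n=(2n+1,m_2^{-1},0)$, and set
\[
f_n=e^*_{\alpha_n}=d^*_{\alpha_n},\qquad g_n=e^*_{\beta_n}=d^*_{\beta_n},\qquad
Y=\bigcap_n(\ker f_n\cap\ker g_n).
\]
Let $R_0=0$, $R_n=P_{2n+1}$ and $Q_n=R_n-R_{n-1}$.
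\end{defn}

\begin{rem}\label{basic}
1. The space $Y$ is spanned by a subsequence of the basis. We have $f_n=f_nQ_n$ and $g_n=g_nQ_n$. The sequences $(f_n)$ and $(g_n)$ lie in the unit ball of $H^*$ and are weak$^*$ null, so they tend to zero uniformly on compact subsets of $H$.

\noindent 2. If $\gamma$ is one of the $\alpha_n$, $\beta_n$, then $(\iota_qu)(\gamma)$ equals $u(\gamma)$ when $\rank\gamma\le q$ and is zero otherwise. Hence, under the operator $x\mapsto(f_n(x),g_n(x))_n$ from $H$ to $c_0\oplus_\infty c_0$, every finitely supported vector of norm one has a preimage of norm at most 2. This operator is therefore onto, and $H/Y\cong c_0$.
\end{rem}

\begin{lem}\label{compact}
Let $K:X\to H$ be compact and $\vep>0$. There are integers $q_r$ and operators $w_r:X\to\ell_\infty(\Gamma_{q_r})$, $r\ge0$, such that $K=\sum_r\iota_{q_r}w_r$, $\|w_0x\|\le\|Kx\|$ for all $x$, and $\|w_r\|\le\vep4^{-r}$ for $r\ge1$. In particular, $K$ has a compact extension to every space containing $X$.
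\end{lem}

\begin{proof}
Choose $q_0<q_1<\cdots$ with $\|K-P_{q_{r-1}}K\|\le\vep4^{-r}$. Put $w_0x=Kx|\Gamma_{q_0}$ and $w_rx=(Kx-P_{q_{r-1}}Kx)|\Gamma_{q_r}$. Then $\iota_{q_r}w_r=(P_{q_r}-P_{q_{r-1}})K$ for $r\ge1$, and the first assertion follows. For the second, extend each $w_r$ by the Hahn--Banach theorem.
\end{proof}

\begin{thm}\label{rigid}
For every operator $T:Y\to H$ there is $\lambda\in\R$ such that $y\mapsto Ty-\lambda y$ is compact.
\end{thm}

Kania and Laustsen \cite[Theorem 1.2]{KL} proved the same for a different subspace of $H$, and related subspaces are studied in \cite{AM}. We need the quotient to be $c_0$, so we give a proof. It is deferred to Section \ref{secris}.

\section{Definition of the space $\X_\V$}

In this section and the next we fix a countably infinite set $I$ and finite sets $I_1\subseteq I_2\subseteq\cdots$ with union $I$. The unit vectors of $\ell_1(I)$ are denoted by $\delta_j$.

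\begin{defn}
An operator on $\ell_1(I)$ is \emph{local} if it leaves $\ell_1(I_n)$ invariant for all but finitely many $n$.
\end{defn}

Let $\V=\{V_m:m\ge1\}$ be a family of local operators and let $\V'$ be its commutant. Multiplying by positive scalars, we assume that $\|V_m\|\le2^{-m}$. Choose $U_n\in\V\cup\{0\}$ so that $U_n$ leaves $\ell_1(I_n)$ invariant for every $n$, and every $V_m$ equals $U_n$ for infinitely many $n$.

Let $Z=c_0(I;H)$. For $\phi\in\ell_1(I)$ define $\pi_\phi:Z\to H$ by $\pi_\phi z=\sum_j\phi(j)z_j$, and write $\pi_j$ for $\pi_{\delta_j}$. We use the same symbols for restrictions to subspaces of $Z$.

\begin{defn}
The space $\X_\V$ consists of all $z\in Z$ such that
\begin{equation}\label{eqdef}
f_n(\pi_\phi z)=g_n(\pi_{U_n\phi}z)\qquad\text{for all }n\ge1\text{ and }\phi\in\ell_1(I_n).
\end{equation}
\end{defn}

It is a closed subspace of $Z$ containing $Z_0=c_0(I;Y)$. By Remark \ref{basic} we have $Z/Z_0\cong c_0$, so $\X_\V/Z_0$ embeds into $c_0$.

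\begin{prop}\label{predual}
$\X_\V$ is a separable $\mathcal L_\infty$-space and $\X_\V^*\cong\ell_1$.
\end{prop}

\begin{proof}
Let $F_N$ be the space of all $z\in Z$ which are supported by $I_N$ and have coordinates in $R_NH$. The natural projection of $Z$ onto $F_N$ leaves both sides of \eqref{eqdef} unchanged for $n\le N$ and makes them zero for $n>N$. So it maps $\X_\V$ into itself, and the increasing union of the spaces $\X_\V\cap F_N$ is dense in $\X_\V$. Restriction is a 2-isomorphism of $F_N$ onto $\ell_\infty(I_N\times\Gamma_{2N+1})$. There, \eqref{eqdef} expresses the coordinates $(j,\alpha_n)$, with $n\le N$ and $j\in I_n$, as functionals of norm at most one of the other coordinates. Hence $\X_\V\cap F_N$ is 2-isomorphic to some $\ell_\infty^d$, and $\X_\V$ is an $\mathcal L_\infty$-space. Its dual is separable, being a quotient of $Z^*$, and so it is isomorphic to $\ell_1$ by \cite{LS}.
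\end{proof}

\section{The operator space $\LL(\X_\V)$}

We associate with every operator on $\X_\V$ an operator on $\ell_1(I)$, its scalar part. We then determine the kernel and the range of this assignment.

\subsection{The scalar part of an operator}

\begin{prop}\label{row}
For every operator $S:\X_\V\to H$ there is a unique $\phi\in\ell_1(I)$ such that $S-\pi_\phi$ is compact. Moreover $\|\phi\|\le\|S\|$.
\end{prop}

\begin{proof}
By Theorem \ref{rigid}, on the $j$th copy of $Y$ in $Z_0$ the operator $S$ is a compact perturbation of $\phi(j)$ times the inclusion, for a unique scalar $\phi(j)$. This gives uniqueness. Let $(y_r)$ be a normalized weakly null sequence in $Y$ and let $F\subseteq I$ be finite. If $x_r$ has coordinates $\sgn(\phi(j))y_r$ for $j\in F$ and zero elsewhere, then $\|Sx_r\|\to\sum_{j\in F}|\phi(j)|$. Thus $\|\phi\|\le\|S\|$.

The operator $S'=S-\pi_\phi$ is compact on every finite sum of copies of $Y$. Its norm on $c_0(I\setminus I_n;Y)$ tends to zero. Otherwise there would be disjointly supported normalized vectors $x_r\in Z_0$ with $\inf_r\|S'x_r\|>0$, and hence a noncompact operator from $c_0$ into $H$. So $S'|Z_0$ is compact, and by Lemma \ref{compact} it has a compact extension $K:\X_\V\to H$. Finally, $S'-K$ factors through $\X_\V/Z_0$, which embeds into $c_0$. Therefore $S'-K$ is compact too.
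\end{proof}

\begin{defn}
For $T\in\LL(\X_\V)$ and $\phi\in\ell_1(I)$, let $\Lambda(T)\phi$ be the unique element of $\ell_1(I)$ such that $\pi_\phi T-\pi_{\Lambda(T)\phi}$ is compact on $\X_\V$.
\end{defn}

By Proposition \ref{row}, $\Lambda:\LL(\X_\V)\to\LL(\ell_1(I))$ is a unital linear contraction, and uniqueness gives $\Lambda(TT')=\Lambda(T')\Lambda(T)$.

\begin{prop}\label{commutes}
$\Lambda(T)\in\V'$ for every $T\in\LL(\X_\V)$.
\end{prop}

\begin{proof}
Let $A=\Lambda(T)$ and $V\in\V$. All limits below are taken in the norm of $\X_\V^*$, along those $n$ for which $U_n=V$. By \eqref{eqdef} and the density of the finitely supported vectors,
\begin{equation}\label{asym}
f_n\pi_\phi-g_n\pi_{V\phi}\to0\qquad(\phi\in\ell_1(I)).
\end{equation}
Composing with $T$ and using Remark \ref{basic} to discard the compact terms, we get $f_n\pi_{A\phi}-g_n\pi_{AV\phi}\to0$. Comparison with \eqref{asym} for $A\phi$ shows that $g_n\pi_\psi\to0$, where $\psi=(AV-VA)\phi$.

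Fix $n$ with $U_n=V$. Let $s_j=\sgn\psi(j)$ and define $z\in Z$, supported by $I_n$, by
\[
z_j=s_jd_{\beta_n}+\Big(\sum_{l\in I_n}(V\delta_j)(l)s_l\Big)d_{\alpha_n}\qquad(j\in I_n).
\]
Then $z\in\X_\V$, $\|z\|\le4$ and $g_n(\pi_\psi z)=\sum_{j\in I_n}|\psi(j)|$. It follows that $\psi=0$.
\end{proof}

\subsection{The kernel of $\Lambda$}

\begin{prop}\label{kernel}
$\Lambda(T)=0$ if and only if $T$ factors through $c_0$.
\end{prop}

\begin{proof}
If $T$ factors through $c_0$, then every $\pi_\phi T$ is compact, so $\Lambda(T)=0$. Conversely, suppose that every $\pi_jT$ is compact. Fix positive numbers $(\vep_j)\in c_0(I)$ and write $\pi_jT=\sum_r\iota_{q(j,r)}w_{j,r}$ as in Lemma \ref{compact}, with $\vep=\vep_j$. Let $G$ be the $c_0$-sum of the spaces $\ell_\infty(\Gamma_{q(j,r)})$ over all $j$ and $r$; it is isometric to $c_0$. The formulas
\[
ux=(2^rw_{j,r}x)_{j,r},\qquad (v'c)_j=\sum_r2^{-r}\iota_{q(j,r)}c_{j,r}
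\]
define operators $u:\X_\V\to G$ and $v':G\to Z$ with $v'u=T$. It remains to correct $v'$ so that it takes its values in $\X_\V$.

Define $D_{j,n}\in G^*$ by $D_{j,n}=f_n\pi_jv'-g_n\pi_{U_n\delta_j}v'$ if $j\in I_n$, and $D_{j,n}=0$ otherwise. These functionals are uniformly bounded.

\begin{claim}
{\rm(a)} $\lim_n\|D_{j,n}\|=0$ for every $j\in I$.

\noindent{\rm(b)} $(\sup_n|D_{j,n}(c)|)_{j\in I}\in c_0(I)$ for every $c\in G$.
\end{claim}

\begin{proof}[Proof of Claim]
Every $\pi_\phi v'$ is compact, being an operator from $c_0$ into $H$. The set $\{U_n\delta_j:n\ge1\}$ is relatively compact, because $\|V_m\|\to0$. So (a) follows from Remark \ref{basic}. For (b), let $z=v'c$. Then $|D_{j,n}(c)|\le\sup_l|f_n(z_l)|+\sup_l|g_n(z_l)|$. The right side does not depend on $j$ and tends to zero as $n\to\infty$, since $\{z_l:l\in I\}$ is relatively compact. Also $D_{j,n}=0$ whenever $j\notin I_N$ and $n\le N$. This gives (b).
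\end{proof}

By (a), choose $0=N_{j,0}<N_{j,1}<\cdots$ such that $\|D_{j,n}\|\le\vep_j2^{-r}$ whenever $r\ge1$ and $n>N_{j,r}$. Put
\[
(v''c)_j=\sum_{r\ge0}\iota_{2N_{j,r+1}+1}\Big(\sum_{N_{j,r}<n\le N_{j,r+1}}D_{j,n}(c)\,e_{\alpha_n}\Big).
\]
Then $\|(v''c)_j\|\le2\sup_n|D_{j,n}(c)|+2\vep_j\|c\|$, so by (b) this defines an operator $v'':G\to Z$. By Remark \ref{basic}, $f_n\pi_jv''=D_{j,n}$ and $g_n\pi_jv''=0$ for all $j$ and $n$. Hence $v=v'-v''$ maps $G$ into $\X_\V$. Since $v'u=T$ has its range in $\X_\V$, every $D_{j,n}u$ is zero. Thus $v''u=0$ and $T=vu$.
\end{proof}

\subsection{The range of $\Lambda$}

An element of $\V'$ need not be weak$^*$ continuous, so its transpose need not act on $Z$. We lift it by letting better and better local approximations act on the successive blocks $Q_nH$.

\begin{prop}\label{lift}
Let $(B_r)$ be a sequence of local operators in $\V'$ converging strongly to $A$. Then there is $T\in\LL(\X_\V)$ with $\Lambda(T)=A$ and
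\begin{equation}\label{blocks}
Q_n\pi_\phi T=Q_n\pi_{A_n\phi}\qquad(n\ge1,\ \phi\in\ell_1(I)).
\end{equation}
Here $A_n$ vanishes on $\ell_1(I\setminus I_n)$, and on $\ell_1(I_n)$ it is either zero or agrees with some $B_r$ that leaves $\ell_1(I_n)$ invariant. If all $B_r$ are projections, then so is $T$.
\end{prop}

\begin{proof}
Let $M=\sup_r\|B_r\|$. Passing to a subsequence, we choose inductively $1\le N_1<N_2<\cdots$ such that $B_r$ leaves $\ell_1(I_n)$ invariant for $n\ge N_r$, and
\[
\|(B_{r+1}-A)\delta_j\|\le2^{-r}\qquad(j\in I_{N_r}).
\]
Let $A_n=0$ for $0\le n<N_1$. For $N_r\le n<N_{r+1}$ let $A_n$ agree with $B_r$ on $\ell_1(I_n)$ and vanish on $\ell_1(I\setminus I_n)$. For fixed $j$, the sequence $(A_n\delta_j)_n$ runs, with repetitions, through the values $0,B_r\delta_j,B_{r+1}\delta_j,\dots$, for some $r$ with $j\in I_{N_{r+1}}$. Its first three jumps have total norm at most $5M$, and the others have total norm at most 1. So $A_n\delta_j\to A\delta_j$ and $\sum_n\|(A_n-A_{n-1})\delta_j\|\le5M+1$. Therefore
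\[
(Tz)_j=\sum_{n\ge1}(\Id-R_{n-1})\,\pi_{(A_n-A_{n-1})\delta_j}z
\]
defines an operator from $Z$ into $\ell_\infty(I;H)$. Applying $Q_n$ gives \eqref{blocks}. If all coordinates of $z$ lie in $R_NH$, then \eqref{blocks} shows that $Tz$ is supported by $I_N$. Such vectors are dense, so $TZ\subseteq Z$.

Let $z\in\X_\V$ and $\phi\in\ell_1(I_n)$. The operators $A_n$ and $U_n$ leave $\ell_1(I_n)$ invariant and commute on it. Hence
\[
f_n\pi_\phi Tz=f_n\pi_{A_n\phi}z=g_n\pi_{U_nA_n\phi}z=g_n\pi_{A_nU_n\phi}z=g_n\pi_{U_n\phi}Tz,
\]
and $T$ restricts to an operator on $\X_\V$. The operator
\[
\pi_{A\delta_j}-\pi_jT=\sum_nR_{n-1}\pi_{(A_n-A_{n-1})\delta_j}
\]
is compact, so $\Lambda(T)=A$. If the $B_r$ are projections, then so are the $A_n$, and \eqref{blocks} gives $Q_n\pi_\phi T^2=Q_n\pi_\phi T$ for all $n$ and $\phi$. Thus $T^2=T$.
\end{proof}

Propositions \ref{commutes}, \ref{kernel} and \ref{lift} together give the following.

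\begin{thm}\label{realize}
Suppose that every member of $\V'$ is the strong limit of a sequence of local members of $\V'$. Then $\Lambda$ is an anti-homomorphism of $\LL(\X_\V)$ onto $\V'$, and its kernel is the ideal of operators factoring through $c_0$.\qed
\end{thm}

\section{Analytic equivalence relations and the space $\X_E$}

From now on $E$ is an analytic equivalence relation on $2^\omega$. Fix a closed set $W\subseteq2^\omega\times2^\omega\times\omega^\omega$ whose projection to the first two coordinates is $E$. Since $E$ is reflexive, we may assume that $W$ contains $(b,b,\bar0)$ for every $b$, where $\bar0$ is the zero sequence. For $k\le\omega$ let $W_k$ be the set of restrictions to length $k$ of the members of $W$, so that $W_\omega=W$. The first two coordinates of $w\in W_k$ are denoted by $s(w)$ and $t(w)$. For $u\in2^k$ we write $\hat u=(u,u,\bar0|k)\in W_k$.

\subsection{The semigroup of witnesses}

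\begin{defn}
For $0\le k\le\omega$ let $\Sigma_k$ consist of a symbol $1_k$ and of all triples $(u,g,v)$ with $u,v\in2^k$ and $g\in W_k\cup\{*\}$. We say that these elements have \emph{length} $k$. Put
\[
\Sigma_{\le k}=\bigcup_{l\le k}\Sigma_l,\qquad\Sigma=\bigcup_{k<\omega}\Sigma_k,\qquad\Sb=\Sigma\cup\Sigma_\omega.
\]
For $\sigma$ of length $k$ and $l\le k$, the restriction $\sigma|l$ is taken coordinatewise, with $*|l=*$ and $1_k|l=1_l$. For $l>k$ we put $\sigma|l=\sigma$.

We define a product on $\Sb\cup\{0\}$, with zero element $0$. First, $1_k\sigma=\sigma1_k=\sigma|k$. Second, $(u,g,v)(u',g',v')=0$ if neither $g$ nor $g'$ is $*$. In the remaining cases
\[
(u,g,v)(u',g',v')=(u|l,\,(gg')|l,\,v'|l),
\]
where $l\le\omega$ is the length of the longest common initial segment of $v$ and $u'$, and $*$ acts as a unit in the expression $gg'$.
\end{defn}

The product is associative. Indeed, the $1_k$ are central and $(\sigma\tau)|k=(\sigma|k)\tau=\sigma(\tau|k)$. A product of three triples $(u_i,g_i,v_i)$, with either bracketing, is zero if at least two of the $g_i$ differ from $*$. Otherwise it is $(u_1,g_1g_2g_3,v_3)$ restricted to the smaller of the two lengths determined by $v_1,u_2$ and by $v_2,u_3$.

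Since $W$ is closed, $\Sb$ is the inverse limit of the countable discrete sets $\Sigma_{\le k}$, $k<\omega$, under the restriction maps. It is thus a Polish space, and with $0$ isolated the product is continuous. Let $M(\Sb)$ be the Banach algebra of complex Borel measures on $\Sb$, with the convolution
\[
(xy)(D)=(x\times y)\{(\sigma,\tau):\sigma\tau\in D\}.
\]
We identify points with their Dirac measures and $0$ with the zero measure. The unit is $1_\omega$, and the complex space $\ell_1(\Sigma)$ is a separable closed ideal.

\begin{defn}
Define continuous maps $\sigma\mapsto\sigma^\pm$ on $\Sb$ by $1_k^\pm=1_k$ and
\begin{align*}
(u,*,v)^+&=(u,\hat v,v),&(u,*,v)^-&=(u,\hat u,v),\\
(u,w,v)^+&=(u,\widehat{s(w)},v),&(u,w,v)^-&=(u,\widehat{t(w)},v).
\end{align*}
For $x\in M(\Sb)$ let $\partial x$ be the image of $x$ under $\sigma\mapsto\sigma^+$ minus its image under $\sigma\mapsto\sigma^-$. Let $\A=\ker\partial$.
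\end{defn}

\begin{lem}
$\partial$ is a bounded derivation. Hence $\A$ is a closed unital subalgebra of $M(\Sb)$.
\end{lem}

\begin{proof}
By Fubini's theorem it suffices to check that $\partial(\sigma\tau)=(\partial\sigma)\tau+\sigma\partial\tau$ for points. The maps $\sigma\mapsto\sigma^\pm$ commute with restrictions and keep the outer coordinates of a triple. This settles the case in which a factor is some $1_k$, and reduces the other cases to $\sigma=(u,g,v)$ and $\tau=(v,g',v')$ of equal length. If $g=g'=*$, the identity reads
\[
(u,\hat v',v')-(u,\hat u,v')=\big[(u,\hat v,v')-(u,\hat u,v')\big]+\big[(u,\hat v',v')-(u,\hat v,v')\big].
\]
If one of $g,g'$ is a witness $w$ and the other is $*$, then one term on the right vanishes, and both sides equal $(u,\widehat{s(w)},v')-(u,\widehat{t(w)},v')$. If both are witnesses, all terms vanish.
\end{proof}

\subsection{The matrix algebra of $E$}

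Let $\E$ be the complex Banach algebra of all expressions
\[
\lambda1+\sum_{(b,c)\in E}a_{bc}e_{bc},\qquad\sum|a_{bc}|<\infty,
\]
with the $\ell_1$ norm, where the $e_{bc}$ multiply as matrix units. For $x\in\A$ put
\[
\theta(x)=x(\{1_\omega\})\,1+\sum_{b,c\in2^\omega}x(\{(b,*,c)\})\,e_{bc}.
\]

\begin{prop}\label{theta}
$\theta$ is a homomorphism of $\A$ onto $\E$. Its kernel contains the separable closed ideal $\A_0=\A\cap\ell_1(\Sigma)$, and any product of six elements of the kernel lies in $\A_0$.
\end{prop}

\begin{proof}
We first show that $\theta(x)\in\E$. Let $(b,c)\notin E$ and consider the set $D=\{(b,\hat a,c):aEb\}$. This set and its preimages under $\sigma\mapsto\sigma^\pm$ are analytic, hence universally measurable. If $\sigma=(b,w,c)$ with $w\in W$, then $\sigma^+\in D$ if and only if $\sigma^-\in D$, because $s(w)\,E\,t(w)$. If $\sigma=(b,*,c)$, then $\sigma^-\in D$ and $\sigma^+\notin D$. For no other $\sigma$ does $\sigma^+$ or $\sigma^-$ belong to $D$. Thus
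\[
0=(\partial x)(D)=-x(\{(b,*,c)\}).
\]

If $(b,c)\in E$, choose $w\in W$ with $s(w)=b$ and $t(w)=c$. The measure $(b,*,c)+(b,w,c)$ has norm 2, belongs to $\A$, and is mapped to $e_{bc}$. So $\theta$ is onto.

The only factorization of $1_\omega$ is $1_\omega1_\omega$. The factorizations of $(b,*,c)$ are the two in which one factor is $1_\omega$, and the products $(b,*,a)(a,*,c)$ with $a\in2^\omega$. By Fubini's theorem the set of the latter pairs has $(x\times y)$-measure $\sum_ax(\{(b,*,a)\})\,y(\{(a,*,c)\})$. Hence $\theta$ is multiplicative.

Let $\Omega=2^\omega\times\{*\}\times2^\omega$ and $\Omega'=2^\omega\times W\times2^\omega$, and let $x,y,z\in\ker\theta$. These measures have no mass at $1_\omega$ and no atoms in $\Omega$. If $\sigma_1\sigma_2\sigma_3\in\Omega$ and no factor is $1_\omega$, then $\sigma_2$ is a point of $\Omega$ determined by $\sigma_1$ and $\sigma_3$. By Fubini's theorem the set of such triples is null for $|x|\times|y|\times|z|$. So $xyz$ is concentrated on $\Sigma\cup\Omega'$. Since $\Omega'\Omega'=\{0\}$, the product of two measures of this kind is concentrated on $\Sigma$.
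\end{proof}

\subsection{The space $\X_E$}

Let $I=\Sigma\times\{1,\ii\}$. We identify the real space $\ell_1(I)$, up to an equivalent norm, with the complex space $\ell_1(\Sigma)$. Let $\Sigma^{(n)}$ be the finite set of elements of length at most $n$ in which all integer entries of the witness, if there is one, are at most $n$. Put $I_n=\Sigma^{(n)}\times\{1,\ii\}$. The set $\Sigma^{(n)}\cup\{0\}$ is closed under products, and $\Sigma^{(n)}$ is closed under $\sigma\mapsto\sigma^\pm$. Therefore $\partial$, multiplication by $\ii$, and left or right multiplication by a finitely supported element of $\ell_1(\Sigma)$ are local operators.

\begin{defn}
Let $\V$ consist of $\partial$, multiplication by $\ii$, and the left multiplications by the elements of $\Sigma$, all acting on $\ell_1(I)$. We set $\X_E=\X_\V$.
\end{defn}

For $x\in M(\Sb)$ let $\rho_x$ be the operator $\phi\mapsto\phi x$ on $\ell_1(\Sigma)$.

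\begin{prop}\label{commutant}
The map $x\mapsto\rho_x$ is an anti-isomorphism of the real Banach algebra $\A$ onto $\V'$. Every member of $\V'$ is the strong limit of a sequence of local members of $\V'$.
\end{prop}

\begin{proof}
Clearly $\rho_x\in\V'$ for $x\in\A$. The measure $\rho_x1_k=1_kx$ is the image of $x$ under restriction to length $k$, so $\|x\|=\sup_k\|\rho_x1_k\|$. Thus $x\mapsto\rho_x$ is an isomorphic embedding, and it reverses products.

Let $A\in\V'$. Then $A$ is complex linear. The elements $x_k=A1_k$ are bounded and satisfy $1_kx_l=A(1_k1_l)=x_k$ for $k\le l$. They therefore form a bounded coherent sequence of measures on the sets $\Sigma_{\le k}$, and there is $x\in M(\Sb)$ with $1_kx=x_k$ for all $k$. (The images of $|x_l|$ in $\Sigma_{\le k}$ increase with $l$ to coherent finite positive measures $\nu_k\ge|x_k|$. One applies Kolmogorov's extension theorem to $\nu_k$, $\nu_k+\mathrm{Re}\,x_k$ and $\nu_k+\mathrm{Im}\,x_k$.) For $\sigma\in\Sigma_k$ we have $A\sigma=A(\sigma1_k)=\sigma x_k=\sigma x$, so $A=\rho_x$. Also $1_k\partial x=\partial x_k=A\partial1_k=0$ for all $k$, so $x\in\A$.

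The restriction of $\partial$ to $\ell_1(\Sigma_{\le k})$ has finite rank, so the finitely supported elements are dense in its kernel. Choose finitely supported $y_k\in\A_0$ with $\|y_k-x_k\|\le2^{-k}$. The operators $\rho_{y_k}$ are local, uniformly bounded and belong to $\V'$, and $\sigma y_k\to\sigma x$ for every $\sigma\in\Sigma$.
\end{proof}

By Theorem \ref{realize} and Propositions \ref{theta} and \ref{commutant}, we have bounded surjective homomorphisms of unital real Banach algebras
\begin{equation}\label{chain}
\LL(\X_E)\longrightarrow\A\longrightarrow\A/\A_0\longrightarrow\E.
\end{equation}
The kernel of the first consists of the operators factoring through $c_0$, the kernel of the second is separable, and the kernel of the third is nilpotent. We denote their composition by $\Theta$.

\section{The number of complex structures of $\X_E$}

The lower bound comes from traces on $\E$. For the upper bound we show that each arrow in \eqref{chain} identifies only countably many classes of idempotents at a time, and then count the classes over $\E$.

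\subsection{The lower bound}

\begin{prop}\label{lower}
There are projections $T_b$ and complex structures $J_b$ on $\X_E$, $b\in2^\omega$, such that whenever $(b,c)\notin E$, the ranges of $T_b$ and $T_c$ are not isomorphic and $J_b$, $J_c$ are not equivalent.
\end{prop}

\begin{proof}
Multiplication by $\ii$ is a signed permutation of the unit vectors of $\ell_1(I)$. It leaves each $\ell_1(I_n)$ invariant and commutes with $\V$. So the formula $\pi_\phi J=\pi_{\ii\phi}$ defines a complex structure $J$ on $\X_E$, and $\Theta(J)=\ii1$.

The elements $(b|r,*,b|r)$ are idempotents of $\A$. The corresponding right multiplications are local and converge strongly to $\rho_{(b,*,b)}$. Proposition \ref{lift} gives a projection $T_b$ with $\Theta(T_b)=e_{bb}$. The operators $A_n$ in \eqref{blocks} are complex linear, so $T_b$ commutes with $J$. Hence $J_b=J(\Id-2T_b)$ is a complex structure, and $\Theta(J_b)=\ii1-2\ii e_{bb}$.

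For an $E$-class $C$ put $\tau_C(\lambda1+\sum a_{bc}e_{bc})=\sum_{b\in C}a_{bb}$. This functional is a trace on $\E$, so $\tau_C\Theta(ST)=\tau_C\Theta(TS)$ for all $S,T\in\LL(\X_E)$. Thus $\tau_C\Theta$ takes equal values on projections with isomorphic ranges, and on conjugate operators. Its values on $T_b$ and $J_b$ are $1$ and $-2\ii$ if $b\in C$, and are zero otherwise.
\end{proof}

\subsection{Idempotents and countable fibres}

Let $\mathcal R$ be a unital Banach algebra. Two idempotent matrices $p,q$ over $\mathcal R$ are \emph{equivalent} if $p=ba$ and $q=ab$ for some rectangular matrices $a,b$. Let $\Idem(\mathcal R)$ be the set of equivalence classes. For $\mathcal R=\LL(X)$, equivalence means that the ranges are isomorphic.

If $p$ and $q$ have the same size, then $z=1+(q-p)(2p-1)$ satisfies $zp=qz$. So $p$ and $q$ are similar if $\|q-p\|\,\|2p-1\|<1$, and also if $q-p$ has its entries in a nilpotent ideal. In particular, a norm separable set of idempotents meets only countably many classes. Parts (a) and (b) of the next lemma rest on standard arguments of $K$-theory (see \cite[Sections 3.4 and 4.3]{Bl}).

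\begin{lem}\label{fibres}
Let $\varphi:\mathcal R\to\mathcal R'$ be a bounded surjective homomorphism of unital Banach algebras, with kernel $\mathcal J$. The induced map $\Idem(\mathcal R)\to\Idem(\mathcal R')$ has countable fibres in each of the following cases:
\begin{enumerate}
\item[(a)] $\mathcal J$ is nilpotent;
\item[(b)] $\mathcal J$ is separable;
\item[(c)] $\mathcal R=\LL(X)$ for a separable real or complex space $X$, and every member of $\mathcal J$ factors through $c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\varphi(p)$ and $\varphi(q)$ are equivalent. After adding zero rows and columns they are conjugate by an invertible matrix $g$, and after adding more they are conjugate by $\mathrm{diag}(g,g^{-1})$. This matrix is a product of block triangular matrices with identity diagonal, so it lifts to an invertible matrix over $\mathcal R$. Hence $p$ is equivalent to an idempotent in $(q\oplus0)+M_N(\mathcal J)$ for some $N$. By the remarks above, this proves (a) and (b).

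In case (c), let $X_1$ and $X_2$ be the ranges of $p$ and $q$. Lift the matrices that give the equivalence of $\varphi(p)$ and $\varphi(q)$, and compress the lifts by $p$ and $q$. We obtain $a:X_1\to X_2$ and $b:X_2\to X_1$ such that $\Id-ba$ and $\Id-ab$ factor through $c_0$. Write $\Id-ba=vu$ with $u:X_1\to c_0$ and $v:c_0\to X_1$. The operator $x\mapsto(ax,ux)$ has the left inverse $(y,c)\mapsto by+vc$. So $X_2\oplus c_0\cong X_1\oplus X_3$, where $X_3$ is the range of the projection
\[
\begin{pmatrix}\Id-ab&-av\\-ub&\Id-uv\end{pmatrix}
\]
on $X_2\oplus c_0$. All four entries factor through $c_0$, so $X_3$ is isomorphic to a complemented subspace of $c_0$. Consequently $X_2\oplus c_0\cong X_1\oplus c_0$.

If both $X_1$ and $X_2$ contain $c_0$, then $X_i\cong X_i\oplus c_0$, and so $X_1\cong X_2$. If neither contains $c_0$, then $\Id-ba$ and $\Id-ab$ are compact and $a$ is a Fredholm operator. In this case the isomorphism type of $X_1$ is determined by $X_2$ and the index of $a$. Thus a fibre has at most one class whose range contains $c_0$, and at most countably many others.
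\end{proof}

For $D\subseteq2^\omega$ let $\E_D$ be the closed subalgebra of $\E$ spanned by $1$ and the $e_{bc}$ with $b,c\in D$. Below, $\K$ is $\R$ or $\C$, and tensor products are taken over $\R$.

\begin{lem}\label{matrices}
{\rm(a)} Every idempotent matrix over $\E_D\otimes\K$ is equivalent to one over $\E_F\otimes\K$ for some finite $F\subseteq D$.

\noindent{\rm(b)} If $D$ is a union of countably many $E$-classes, then the idempotent matrices over $\E_D\otimes\K$ represent only countably many elements of $\Idem(\E\otimes\K)$.
\end{lem}

\begin{proof}
(a) Approximate the idempotent $p$ by a matrix $a$ over $\E_F\otimes\K$, with $F\subseteq D$ finite. If $a$ is close enough to $p$, then $\frac12+(a-\frac12)(1+4(a^2-a))^{-1/2}$, defined by the binomial series, is an idempotent over $\E_F\otimes\K$ which is close to $p$, and hence similar to it.

(b) Choose a countable set $D_0\subseteq D$ which contains every finite class in $D$ and has infinite intersection with every infinite one. A finite set $F\subseteq D$ can be moved into $D_0$ by a finitely supported permutation $h$ of $D$ that preserves each class. The element $1+\sum_b(e_{h(b)b}-e_{bb})$ is invertible in $\E$ and conjugates $\E_F$ into $\E_{D_0}$. By (a), all the classes in question are therefore represented over the separable algebra $\E_{D_0}\otimes\K$.
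\end{proof}

\subsection{The main theorem}

We give $\LL(\X_E)$ the Borel structure generated by the functions $T\mapsto x^*(Tx)$.

\begin{thm}\label{main}
Suppose that the number $\kappa$ of classes of $E$ is infinite.
\begin{enumerate}
\item[(1)] $\X_E$ has exactly $\kappa$ complex structures and, up to isomorphism, exactly $\kappa$ complemented subspaces.
\item[(2)] If $E$ has no perfect set of pairwise inequivalent points, then there is no Borel family $(J_t)_{t\in2^\omega}$ of pairwise inequivalent complex structures on $\X_E$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Both numbers are at least $\kappa$ by Proposition \ref{lower}. The algebra $\LL(\X_E)\otimes\C$ is the algebra of operators on the complexification of $\X_E$. After tensoring \eqref{chain} with $\K$, the three kernels are still of the kinds (c), (b) and (a) of Lemma \ref{fibres}. So the map
\begin{equation}\label{count}
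\Idem(\LL(\X_E)\otimes\K)\longrightarrow\Idem(\E\otimes\K)
\end{equation}
induced by $\Theta$ has countable fibres. There are $\kappa$ finite sets of $E$-classes, so by Lemma \ref{matrices} the right side of \eqref{count} has cardinality at most $\kappa$. The same then holds for the left side. For $\K=\R$ this bounds the number of complemented subspaces.

For complex structures we use the known passage to the complexification (see \cite{AFM}). If $J^2=-\Id$, then $p_J=\frac12(\Id\otimes1-J\otimes\ii)$ is a projection, and $x\mapsto x\otimes1-Jx\otimes\ii$ is a complex isomorphism of $\X_E^J$ onto its range. Hence $J$ and $J'$ are equivalent if and only if $p_J$ and $p_{J'}$ are, and the case $\K=\C$ gives the required bound.

(2) We begin with a consequence of the assumption on $E$. The theorems of descriptive set theory that we use can be found in \cite{Ke}.

\begin{claim}
Every Borel map $h:2^\omega\to2^\omega$ sends some comeagre set into a union of countably many $E$-classes.
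\end{claim}

\begin{proof}[Proof of Claim]
The relation $h(t)\,E\,h(t')$ is analytic, so it and its classes have the Baire property. Only countably many of its classes are nonmeagre. If their union is not comeagre, there is a nonempty open set $O$ in which every class is meagre. By the Kuratowski--Ulam theorem the relation is meagre in $O\times O$, and Mycielski's theorem gives a perfect set $P\subseteq O$ of pairwise unrelated points. Then $h(P)$ is an uncountable analytic set of pairwise $E$-inequivalent points. It contains a perfect set, which is a contradiction.
\end{proof}

Let $t\mapsto J_t$ be a Borel family of complex structures, and write $\Lambda(J_t)=\rho_{x_t}$. The matrix entries of $\Lambda(T)$ are Borel functions of $T$. Indeed, if $(d_{\gamma_r})_r$ is the basis of $Y$ and $z_r^l\in Z_0$ has $d_{\gamma_r}$ in coordinate $l$ and zero elsewhere, then
\[
(\Lambda(T)\delta_j)(l)=\lim_rd^*_{\gamma_r}(\pi_jTz^l_r).
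\]
Moreover $x_t(\{(b,*,c)\})$ is the limit, as $k\to\infty$, of the coefficient of $(b|k,*,c|k)$ in $\Lambda(J_t)1_k$. So the set of triples $(t,b,c)$ with $x_t(\{(b,*,c)\})\ne0$ is Borel, and its section over each $t$ is countable. By the Lusin--Novikov theorem there are Borel maps $h_n:2^\omega\to2^\omega$ such that $\Theta(J_t)\in\E_{\{h_n(t):n\ge1\}}$ for all $t$.

Apply the Claim to every $h_n$. We obtain a union $D$ of countably many $E$-classes such that $\Theta(J_t)\in\E_D$ for comeagre many $t$. By Lemma \ref{matrices}(b) and the countability of the fibres of \eqref{count}, the corresponding projections $p_{J_t}$ lie in countably many classes. Hence two of the $J_t$ are equivalent.
\end{proof}

\begin{cor}
There is a separable real Banach space, with dual isomorphic to $\ell_1$, which has exactly $\aleph_1$ complex structures and exactly $\aleph_1$ isomorphism types of complemented subspaces. It has no Borel family $(J_t)_{t\in2^\omega}$ of pairwise inequivalent complex structures.
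\end{cor}

\begin{proof}
Regard the points of $2^\omega$ as codes of binary relations on $\omega$. Let $bEc$ mean that the coded relations are isomorphic, or that neither is a well-ordering. This is the classical example of an analytic equivalence relation with exactly $\aleph_1$ classes. By the boundedness theorem (see \cite[Section 31]{Ke}), a Borel set of well-orderings realizes only countably many order types. So $E$ has no perfect set of pairwise inequivalent points. Now apply Theorem \ref{main} and Proposition \ref{predual}.
\end{proof}

\begin{cor}
A cardinal is the number of complex structures of some separable real Banach space if and only if it is at most $\aleph_1$ or equal to $2^{\aleph_0}$.
\end{cor}

\begin{proof}
Necessity follows from Burgess' theorem \cite{Bu}, which says that an analytic equivalence relation on a standard Borel space has at most $\aleph_1$ or exactly $2^{\aleph_0}$ classes. The value $1$ is given by $\ell_2$, and the values other than $1$ and $\aleph_1$ by \cite{D}, \cite{F}, \cite{Cu} and \cite{A}. The previous corollary gives $\aleph_1$.
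\end{proof}

\begin{rem}
The spaces $\X_E$ contain $c_0$, and the structure of $c_0$ is used in Propositions \ref{row} and \ref{kernel} and in Lemma \ref{fibres}. We do not know whether a separable reflexive space can have uncountably many, but not perfectly many, complex structures.
\end{rem}

\section{Rapidly increasing sequences: the proof of Theorem \ref{rigid}}\label{secris}

The argument of this section is that of \cite[Sections 5 and 7]{AH}, which was adapted to another subspace in \cite{KL}. What has to be checked is that every vector to which the operator is applied can be kept inside $Y$.

\subsection{The estimates of Argyros and Haydon}

A \emph{block} is a finite linear combination $x$ of the $d_\gamma$, and $\ran x$ is the smallest interval containing the ranks that occur in it. A block sequence is a sequence of blocks with successive ranges. It is a \emph{$C$-RIS} if $\|x_k\|\le C$ and there is an increasing sequence $(j_k)$ such that $j_{k+1}>\max\ran x_k$, and $|x_k(\gamma)|\le Cm_h^{-1}$ whenever $\gamma$ has weight $m_h^{-1}$ with $h<j_k$.

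An element $\gamma$ of weight $m_j^{-1}$ and rank at least 2 has an \emph{analysis} $(p_r,b_r^*)_{r=1}^a$. Here $0=p_0<p_1<\dots<p_a=\rank\gamma$, the functional $b_r^*$ lies in the unit ball of $\ell_1(\Gamma_{p_r-1}\setminus\Gamma_{p_{r-1}})$, and
\[
e_\gamma^*=\sum_{r=1}^ad^*_{\xi_r}+\frac1{m_j}\sum_{r=1}^ab_r^*\circ(\Id-P_{p_{r-1}}),
\]
where $\xi_r\in\Delta_{p_r}$ is the element of the same weight whose analysis consists of the first $r$ terms. It follows that
\begin{equation}\label{eval}
x(\gamma)=m_j^{-1}b_r^*(x)\qquad\text{whenever }\ran x\subseteq(p_{r-1},p_r).
\end{equation}
The definition of $\Gamma$ (\cite[Section 4]{AH}) provides the following elements. In both cases we assume that $p_1\ge j$ and $p_r>p_{r-1}+1$.
\begin{enumerate}
\item[(H3)] Let $j$ be even. If the $b_r^*$ have rational coefficients and each $p_r$ is large enough in terms of $b_r^*$, then $(p_r,b_r^*)_{r=1}^{n_j}$ is the analysis of an element of weight $m_j^{-1}$.
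\item[(H4)] Let $j$ be odd and $p_{r-1}<\rank\eta_r<p_r$. Suppose that $\eta_1$ has a weight of the form $m_{4l-2}^{-1}<n_j^{-2}$, and that $\eta_{r+1}$ has weight $m^{-1}_{4\sigma(\xi_r)}$, where $\sigma$ is the coding function of \cite{AH} and $\xi_r$ is the element determined by the first $r$ terms. Then $(p_r,e^*_{\eta_r})_{r=1}^{n_j}$ is the analysis of an element of weight $m_j^{-1}$.
\end{enumerate}

Call a block $z$ \emph{$(C,j)$-exact} if $\|z\|\le C$, $|d_\gamma^*(z)|\le Cm_j^{-1}$ for all $\gamma$, and $|z(\gamma)|\le Cm_{\min\{h,j\}}^{-1}$ whenever $\gamma$ has weight $m_h^{-1}$ with $h\ne j$. There is an absolute constant $C_0$ for which the following hold.
\begin{enumerate}
\item[(H5)] If $x=\iota_qu$ and no element of the support of $u$ has weight $m_h^{-1}$, then $|x(\gamma)|\le C_0m_h^{-1}\|x\|$ for all $\gamma$ of weight $m_h^{-1}$ (\cite[Lemma 5.8]{AH}).
\item[(H6)] If $(x_k)_{k=1}^{n_j}$ is a $C$-RIS, then $m_jn_j^{-1}\sum_kx_k$ is $(C_0C,j)$-exact (\cite[Proposition 5.6]{AH}; the bound for $d^*_\gamma$ follows from $\|d_\gamma^*\|\le3$ and $n_j\ge m_j^2$).
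\item[(H7)] In the situation of (H4), let $\eta_r$ have weight $m_{h_r}^{-1}$. Let $z_r$ be $(C,h_r)$-exact, with $\ran z_r\subseteq(p_{r-1},p_r)$ and $z_r(\eta_r)=0$. Then $\|n_j^{-1}\sum_rz_r\|\le C_0Cm_j^{-2}$ (\cite[Proposition 6.6]{AH}, where $(z_r)$ is called a $(C,j,0)$-dependent sequence).
\end{enumerate}

\subsection{Operators from $Y$ into $H$}

Fix an operator $T:Y\to H$.

\begin{lem}\label{ris}
If $(x_k)$ is a RIS in $Y$, then $\dist(Tx_k,\R x_k)\to0$.
\end{lem}

\begin{proof}
Suppose not. After passing to a subsequence and slightly perturbing the nonzero basis coefficients, we may assume that $(x_k)$ is a $C$-RIS of rational valued vectors of $Y$ and that $\dist(Tx_k,\R x_k)>3\delta>0$ for all $k$. By (H1), the sequences $(x_k)$ and $(Tx_k)$ are weakly null.

\begin{claim}
For every even $h$, every $p$ and every $\vep>0$, there are a $(C_0C,h)$-exact block $z\in Y$, a block $y\in H$ and an element $\eta$ of weight $m_h^{-1}$ such that
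\[
\ran z,\ \ran y\subseteq(p,\rank\eta),\qquad z(\eta)=0,\qquad y(\eta)>\delta,\qquad\|Tz-y\|<\vep.
\]
\end{claim}

\begin{proof}[Proof of Claim]
Let $q_0=0$. We choose $k_r$, $y_r$, $b_r^*$ and $q_r$ inductively for $r\le n_h$. Put $q=\max\{p,q_{r-1}\}$. Take $k_r$ and then $n$ so large that $x_{k_r}$ and $y_r=(P_n-P_q)Tx_{k_r}$ have their ranges in $(q,n]$ and
\[
\|Tx_{k_r}-y_r\|<\min\{\delta,\vep/m_h\}.
\]
Then $\dist(y_r,\R x_{k_r})>2\delta$. By (H2), the corresponding distance for the restrictions to $\Gamma_n\setminus\Gamma_q$ exceeds $\delta$. So there is $b_r^*$ in the unit ball of $\ell_1(\Gamma_n\setminus\Gamma_q)$ with $b_r^*(x_{k_r})=0$ and $b_r^*(y_r)>\delta$. Since $x_{k_r}$ is rational valued, $b_r^*$ can be taken rational. Choose $q_r>\max\{n,h\}$ large enough for (H3).

Let $\eta$ have weight $m_h^{-1}$ and analysis $(q_r,b_r^*)_{r=1}^{n_h}$. Put $z=m_hn_h^{-1}\sum_rx_{k_r}$ and $y=m_hn_h^{-1}\sum_ry_r$. The conclusions follow from (H6) and \eqref{eval}.
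\end{proof}

Fix an odd $j$ and let $\vep=\delta/(2m_j)$ and $p_0=0$. For $r=1,\dots,n_j$ in turn, apply the Claim with $p=p_{r-1}$ and with an even index $h_r$ as prescribed by (H4). We obtain $z_r$, $y_r$ and $\eta_r$, and we choose $p_r>\max\{\rank\eta_r,j\}$. Let $\gamma$ have weight $m_j^{-1}$ and analysis $(p_r,e^*_{\eta_r})_{r=1}^{n_j}$, and let $z=n_j^{-1}\sum_rz_r\in Y$. By (H7), $\|z\|\le C_0^2Cm_j^{-2}$. On the other hand, \eqref{eval} gives
\[
\|Tz\|\ge\frac1{n_j}\sum_ry_r(\gamma)-\vep>\frac\delta{m_j}-\vep=\frac\delta{2m_j}.
\]
For large $j$ this contradicts the boundedness of $T$.
\end{proof}

\begin{lem}\label{scalar}
There is $\lambda\in\R$ such that $Tx_k-\lambda x_k\to0$ for every RIS $(x_k)$ in $Y$.
\end{lem}

\begin{proof}
By Lemma \ref{ris}, every seminormalized RIS $(x_k)$ in $Y$ has a subsequence along which $Tx_k-\lambda x_k\to0$ for some $\lambda$. It suffices to show that this scalar is always the same. Let $(x_k)$ and $(x_k')$ be seminormalized RIS in $Y$ with $Tx_k-\lambda x_k\to0$ and $Tx'_k-\lambda'x'_k\to0$. Passing to subsequences, we may assume that the ranges of $x_1,x_1',x_2,x_2',\dots$ are successive and that $(x_k+x'_k)$ is a RIS. By Lemma \ref{ris} there are scalars $\mu_k$ with $(\lambda-\mu_k)x_k+(\lambda'-\mu_k)x_k'\to0$. Applying basis projections, we get $\mu_k\to\lambda$ and $\mu_k\to\lambda'$.
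\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\lambda$ be given by Lemma \ref{scalar} and put $Sy=Ty-\lambda y$. We show that every bounded block sequence $(x_k)$ in $Y$ has a subsequence on which $S$ tends to zero. This implies $\|S(\Id-P_n)|Y\|\to0$, and so $S$ is compact.

Let $q_k=\max\ran x_k$ and $u_k=x_k|\Gamma_{q_k}$, so that $x_k=\iota_{q_k}u_k$. For $N\ge1$ let $u_k^N$ agree with $u_k$ on the elements of weight at least $m_N^{-1}$ and vanish elsewhere. Set
\[
y_k^N=\iota_{q_k}u_k^N,\qquad z_k^N=\iota_{q_k}(u_k-u_k^N).
\]
These vectors have sum $x_k$, norms at most $2\|x_k\|$, and ranges contained in $\ran x_k$. The function $u_k$ vanishes at all $\alpha_n$ and $\beta_n$ in its domain, so by Remark \ref{basic} both vectors belong to $Y$.

For fixed $N$ the sequence $(y_k^N)_k$ is a RIS: use (H5) for the weights $m_h^{-1}$ with $h>N$, and boundedness for $h\le N$. Hence $Sy_k^N\to0$ as $k\to\infty$. We can therefore choose $k_1<k_2<\cdots$ such that, with $N_1=1$ and $N_{r+1}=q_{k_r}+1$, we have $\|Sy_{k_r}^{N_r}\|<1/r$. By (H5), $(z_{k_r}^{N_r})_r$ is a RIS with $j_r=N_r$, so $Sz_{k_r}^{N_r}\to0$. It follows that $Sx_{k_r}\to0$.
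\end{proof}

\end{document}
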